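\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\CA}{CA}
\DeclareMathOperator{\ACTM}{ACTM}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mp}{\mathcal{M}^{\vec p}}

\title{A short proof of the existence of $3$ anti-cocircular truncated
M\"obius planes and their strength-$4$ covering arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{M\"obius plane} of order $q$ is a $3$-$(q^2+1,q+1,1)$ design; its blocks
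are called \emph{circles}, and it is \emph{truncated} by deleting points. Three
truncated M\"obius planes on one point set are \emph{anti-cocircular} if no four
points lie on a circle in all three. For each odd prime power $q$, Shokri, Moura
and Stevens constructed three such planes on $\frac{q^2+1}{2}$ points and deduced
the existence of a covering array $\CA(3q^4-2;4,\frac{q^2+1}{2},q)$. Their proof
studies intersections of hypersurfaces and pencils of quadrics. We prove the same
theorem, for the same planes, with two short lemmas of field arithmetic. The
method also gives three anti-cocircular planes on $\frac{q^2}{2}+1$ points for
each even prime power $q\ge4$.
\end{abstract}

\section{Introduction}

Two projective planes on a common point set are \emph{orthogoval} if no three
points are collinear in both \cite{CIJSSS}. Baker et al.\ \cite{BBEF} describe
such pairs by means of power maps on $\F_{q^3}$, and Raaphorst et al.\ \cite{RMS}
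use such a pair to build a strength-$3$ covering array. Colbourn et al.\
\cite{CIJSSS} give the history of these planes and of their several proofs.

Shokri, Moura and Stevens \cite{SMS} (see also \cite{Thesis}) introduced an
analogue for strength $4$. A \emph{M\"obius plane} of order $q$ is a
$3$-$(q^2+1,q+1,1)$ design, and its blocks are its \emph{circles}. Its
\emph{truncation} to a subset $S$ of the points has point set $S$ and circles
$C\cap S$. Three truncated M\"obius planes of order $q$ on the same points are
\emph{anti-cocircular}, and form an $\ACTM(3,q)$, if three circles taken one from
each plane never share four points. The main theorem of \cite{SMS} states that,
for odd $q$, the first, second and fourth powers of a suitable half of an ovoid
give an $\ACTM(3,q)$ \cite[Theorem~4.25]{SMS}, and hence a
$\CA(3q^4-2;4,\frac{q^2+1}{2},q)$ \cite[Theorem~5.1]{SMS}. For $11\le q\le25$,
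these arrays lowered the recorded bounds by more than a fifth.

The proof in \cite{SMS} turns circles into hypersurfaces of $\PG(3,q^4)$, one of
which involves square roots. It eliminates the roots, restricts to a plane, and
shows by a determinant computation that three conics do not lie in a pencil. A
degenerate case is handled separately, and a transfer argument passes from one
half of the ovoid to the other admissible halves. We know of no other proof. The
same authors later found a short polynomial construction \cite{SMSBush} with
$q^2+1$ columns, but it uses four generator matrices instead of three and does
not yield this theorem.

In this paper, we give a proof that needs no hypersurfaces and no case
distinction. To four points of the ovoid we attach three field elements, which
are collinear whenever the points are cocircular. Squaring the points squares
these elements, up to a common translation. If this preserves collinearity
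twice, then the three middle elements are distinct and yet take only two values.
A variant of the argument gives a construction for even $q$, which is left as
future work in \cite{SMS}. Table~\ref{tab:sum} places the results side by side.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|c|c|c||}
\hline\hline
$q$ & Ingredient & Covering array & Reference\\
\hline\hline
any & two orthogoval planes & $\CA(2q^3-1;3,q^2+q+1,q)$ & \cite{RMS}\\ \hline
$q\ge4$ & generalized Bush construction & $\CA(4q^4-3;4,q^2+1,q)$ & \cite{SMSBush}\\ \hline
odd & $\ACTM(3,q)$ & $\CA(3q^4-2;4,\frac{q^2+1}{2},q)$ & \cite{SMS}, Theorem~\ref{thm:ca}\\ \hline
even, $q\ge4$ & $\ACTM(3,q)$ & $\CA(3q^4-2;4,\frac{q^2}{2}+1,q)$ & Theorem~\ref{thm:even}\\
\hline\hline
\end{tabular}
\caption{Related covering arrays over $\F_q$}\label{tab:sum}
\end{table}

Several ingredients are borrowed. The planes and arrays for odd $q$ are those of
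\cite{SMS}, and no lemma of that paper is used. Lemma~\ref{lem:cross} is a form
of the classical fact that cocircular points have cross-ratio in the ground field
\cite{Benz}; we prove it directly. Computing with the conjugates $v,v^q,\dots$ of
a point follows \cite{BBEF,SMS}, and describing the ovoid by $(q^2+1)$-th roots
of unity is also known; see \cite{ABHP} for even $q$. The three attached elements
are the roots of the classical resolvent cubic of a quartic. Our contribution is
to follow these roots under squaring.

The paper is organized in the following way. Section~\ref{sec:bg} fixes the
notation. Section~\ref{sec:main} contains the whole proof of the main theorem,
and Section~\ref{sec:ca} derives the covering arrays. Section~\ref{sec:even},
on which nothing else depends, treats even $q$. Section~\ref{sec:future} lists
two open questions.

\section{Background on finite geometry and covering arrays}\label{sec:bg}

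\subsection{Background on geometry}

The points of $\PG(3,q)$ are the one-dimensional $\F_q$-subspaces
$\langle v\rangle$ of $\F_{q^4}$. For $q>2$, an \emph{ovoid} is a set of $q^2+1$
points with no three on a line. The plane sections of an ovoid having more than
one point are the circles of a M\"obius plane of order $q$ \cite{OKeefe}.

Fix a primitive element $\alpha$ of $\F_{q^4}$, and put $n=q^2+1$ and
$\beta=\alpha^{q+1}$. Since $\beta^n\in\F_q^*$, the point $\langle\beta^j\rangle$
depends only on $j\in\Z_n$. Note also that $\beta^{q-1}=\alpha^{q^2-1}$ has
order $n$.

\begin{thm}[{Ebert \cite[Theorem 3]{Ebert}}]\label{thm:ebert}
The points $\langle\beta^j\rangle$, $j\in\Z_n$, form an ovoid of $\PG(3,q)$.
\end{thm}

We write $(\Z_n,\mathcal C)$ for the resulting M\"obius plane. If
$j_1,\dots,j_4$ lie on a circle of $\mathcal C$, then
$\beta^{j_1},\dots,\beta^{j_4}$ are linearly dependent over $\F_q$.
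Theorem~\ref{thm:ebert} serves only to show that our structures are M\"obius
planes; the arguments below do not otherwise use it.

We also view $\F_{q^4}$ as an affine space over $\F_q$, with \emph{affine lines}
$e+\F_q d$, $d\neq0$. From now on, field elements are called \emph{collinear} if
they lie on an affine line. Distinct elements $x,y,z$ are collinear exactly when
$(x-z)/(x-y)\in\F_q$, and then $x-y$, $y-z$, $z-x$ are non-zero
$\F_q$-multiples of one another.

The \emph{resolvents} of four field elements $w_1,w_2,w_3,w_4$ are
\begin{equation}\label{eq:res}
a=w_1w_2+w_3w_4,\qquad b=w_1w_3+w_2w_4,\qquad c=w_1w_4+w_2w_3 .
\end{equation}
Reordering the $w_i$ permutes $a,b,c$. Moreover,
\begin{equation}\label{eq:diff}
\begin{gathered}
a-b=(w_1-w_4)(w_2-w_3),\qquad a-c=(w_1-w_3)(w_2-w_4),\\
b-c=(w_1-w_2)(w_3-w_4),
\end{gathered}
\end{equation}
so distinct $w_i$ have distinct resolvents.

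\subsection{Background on covering arrays}

A \emph{covering array} $\CA(N;t,k,v)$ has $N$ rows, $k$ columns and $v$ symbols,
and its restriction to any $t$ columns contains all $v^t$ possible rows. Let $V$
be a $4$-dimensional vector space over $\F_q$ and let $S$ be a finite set. For a
map $u\colon S\to V$, let $A(u)$ be the $q^4\times|S|$ array with one row
$(\varphi(u(j)))_{j\in S}$ for each linear form $\varphi\colon V\to\F_q$. This is
the row space of the generator matrix with columns $u(j)$. The next statement is
the standard passage from a covering perfect hash family to a covering array
(see \cite{CIJSSS}).

\begin{prop}\label{prop:stack}
Let $u,u',u''\colon S\to V$ be such that each $4$-subset of $S$ is mapped to a
basis of $V$ by at least one of them. Stacking $A(u)$, $A(u')$, $A(u'')$ and
deleting two zero rows gives a $\CA(3q^4-2;4,|S|,q)$.
\end{prop}

\begin{proof}
A linear form can take any prescribed values on a basis, so any four columns
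contain all $4$-tuples within one of the three arrays. Each array has a zero row,
and one copy of it is enough.
\end{proof}

\section{Three anti-cocircular truncated M\"obius planes of odd order}
\label{sec:main}

In this section and the next, $q$ is odd. Then $h=\frac{q^2+1}{2}$ is odd and
$n=2h$. We recall the three planes, prove two lemmas, and deduce the main
theorem.

\begin{con}[{\cite[Construction 4.24]{SMS}}]\label{con:planes}
For $\vec p\in\{0,1\}^h$, let $\Mp=\{i+p_ih:0\le i<h\}$. For $m\in\{1,2,4\}$, let
$M_m^{\vec p}$ have point set $\Mp$ and circles
\[
\{j\in\Mp: mj\in C\},\qquad C\in\mathcal C .
\]
As $h$ is odd, $mj\equiv mk\pmod{2h}$ implies $j\equiv k\pmod h$. So $j\mapsto mj$
is an injection $\Mp\to\Z_n$, and it identifies $M_m^{\vec p}$ with a truncation
of $(\Z_n,\mathcal C)$.
\end{con}

\begin{lem}\label{lem:cross}
Let $v_1,\dots,v_4$ be powers of $\beta$ such that the elements $w_i=v_i^{q-1}$
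are distinct. If $v_1,\dots,v_4$ are linearly dependent over $\F_q$, then the
resolvents of $w_1,\dots,w_4$ are collinear.
\end{lem}

\begin{proof}
Let $v$ be a power of $\beta$ and $w=v^{q-1}$. Since $w^{q^2+1}=1$, we have
$v^q=vw$, $v^{q^2}=vw^{q+1}$ and $v^{q^3}=vw^{q^2+q+1}=vw^q$. Hence, for any
$r,s\in\F_{q^4}$,
\begin{equation}\label{eq:lin}
v\,(w-r)(w-s)^q=v^{q^2}-s^qv^q-rv^{q^3}+rs^qv ,
\end{equation}
and the right side is an $\F_q$-linear function of $v$. Suppose that
$\sum t_iv_i=0$ with $t_i\in\F_q$ and, after reordering, $t_1\neq0$. Applying
\eqref{eq:lin} to this relation with $(r,s)=(w_3,w_4)$ and with
$(r,s)=(w_4,w_3)$ gives
\begin{align*}
t_1v_1(w_1-w_3)(w_1-w_4)^q&=-t_2v_2(w_2-w_3)(w_2-w_4)^q,\\
t_1v_1(w_1-w_4)(w_1-w_3)^q&=-t_2v_2(w_2-w_4)(w_2-w_3)^q .
\end{align*}
The left sides are non-zero. Dividing one equation by the other shows that
\[
\lambda=\frac{(w_1-w_3)(w_2-w_4)}{(w_1-w_4)(w_2-w_3)}
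\]
satisfies $\lambda^{q-1}=1$. By \eqref{eq:diff}, $(a-c)/(a-b)=\lambda\in\F_q$.
\end{proof}

\begin{lem}\label{lem:square}
Let $x,y,z\in\F_{q^4}$ have distinct squares. If $x,y,z$ are collinear and
$x^2,y^2,z^2$ are collinear, then $x,y,z\in\F_qe$ for some $e\neq0$.
\end{lem}

\begin{proof}
The differences $x-y$, $y-z$, $z-x$ are non-zero $\F_q$-multiples of one another,
and so are $x^2-y^2$, $y^2-z^2$, $z^2-x^2$. Dividing, the same holds for $x+y$,
$y+z$, $z+x$. With $e=x+y$, we get $2x=(x+y)-(y+z)+(z+x)\in\F_qe$, and likewise
$2y,2z\in\F_qe$.
\end{proof}

\begin{thm}\label{thm:main}
Let $q$ be an odd prime power and $\vec p\in\{0,1\}^h$. For any distinct
$j_1,\dots,j_4\in\Mp$, there is an $m\in\{1,2,4\}$ such that
$\beta^{mj_1},\dots,\beta^{mj_4}$ are linearly independent over $\F_q$. In
particular, $M_1^{\vec p}$, $M_2^{\vec p}$ and $M_4^{\vec p}$ form an
$\ACTM(3,q)$.
\end{thm}

\begin{proof}
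Suppose that the four elements are dependent for each $m\in\{1,2,4\}$. Put
$w_i=\beta^{(q-1)j_i}$ and $P=w_1w_2w_3w_4$. The powers $w_1^m,\dots,w_4^m$ are
distinct, because the $mj_i$ are distinct modulo $n$. By \eqref{eq:diff} and
Lemma~\ref{lem:cross}, their resolvents $a_m,b_m,c_m$ are distinct and collinear.
Squaring \eqref{eq:res} gives
\begin{equation}\label{eq:double}
(a_{2m},\,b_{2m},\,c_{2m})=(a_m^2-2P^m,\ b_m^2-2P^m,\ c_m^2-2P^m),
\qquad m=1,2 .
\end{equation}
So, for $m=1,2$, the squares $a_m^2,b_m^2,c_m^2$ are also distinct and collinear,
and Lemma~\ref{lem:square} yields $e_m\neq0$ with $a_m,b_m,c_m\in\F_qe_m$.

The affine line through $a_2,b_2,c_2$ is therefore $\F_qe_2$. By
\eqref{eq:double} with $m=1$, it is also $-2P+\F_qe_1^2$. It thus contains both
$0$ and $-2P\neq0$, so it is $\F_qP$. Consequently,
\[
\frac{a_2}{P}=r+\frac1r\in\F_q,\qquad\text{where } r=\frac{w_1w_2}{w_3w_4}.
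\]
As a root of a quadratic over $\F_q$, the element $r$ satisfies $r^{q^2-1}=1$.
Like the $w_i$, it also satisfies $r^{q^2+1}=1$. Hence $r=\pm1$ and
$a_2\in\{2P,-2P\}$. By symmetry, $b_2,c_2\in\{2P,-2P\}$ as well. This is
impossible, since $a_2,b_2,c_2$ are distinct.

Finally, if $\beta^{mj_1},\dots,\beta^{mj_4}$ are independent, then no circle of
$M_m^{\vec p}$ contains $j_1,\dots,j_4$.
\end{proof}

\begin{rem}
The three planes on the even residues in \cite[Theorem~4.19]{SMS} are the case
$\vec p=\vec 0$, with the point $j$ renamed $2j$.
\end{rem}

\section{Construction of the strength-$4$ covering arrays}\label{sec:ca}

We now recover the covering arrays of \cite[Theorem~5.1]{SMS}.

\begin{thm}\label{thm:ca}
Let $q$ be an odd prime power and $\vec p\in\{0,1\}^h$. For $m\in\{1,2,4\}$,
define $u_m\colon\Mp\to\F_{q^4}$ by $u_m(j)=\beta^{mj}$. Stacking $A(u_1)$,
$A(u_2)$, $A(u_4)$ and deleting two zero rows gives a
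$\CA(3q^4-2;4,\frac{q^2+1}{2},q)$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} verifies the hypothesis of Proposition~\ref{prop:stack}.
\end{proof}

\begin{rem}
The recursive construction in \cite[Section~6]{SMS} needs one more fact about
circles: if $i\not\equiv j\pmod h$, then $i,i+h,j,j+h$ are not cocircular. This
also follows from Lemma~\ref{lem:cross}. The corresponding roots of unity are
$w,-w,z,-z$ with $w\neq\pm z$, and their resolvents are $-w^2-z^2$, $2wz$, $-2wz$.
If these were collinear, then $w/z+z/w\in\F_q$, which forces $w/z=\pm1$ as in the
proof of Theorem~\ref{thm:main}.
\end{rem}

\section{Three anti-cocircular truncated M\"obius planes of even order}
\label{sec:even}

In this section, $q\ge4$ is even. Squaring is now a field automorphism and gives
nothing new, so we replace it by maps $x\mapsto x^2+\delta x$. In
$V=\F_q\times\F_{q^2}\times\F_q$, put $v(x)=(1,x,x^{q+1})$ for $x\in\F_{q^2}$, and
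$v(\infty)=(0,0,1)$. These vectors represent the points of the elliptic quadric
$y_0y_2=y_1^{q+1}$, which is an ovoid \cite{OKeefe}. This makes
$\F_{q^2}\cup\{\infty\}$ a M\"obius plane.

Let $\Tr\colon\F_{q^2}\to\F_2$ be the absolute trace. It vanishes on $\F_q$ and
on all elements $x^2+x$.

\begin{con}\label{con:even}
Choose $\varepsilon\in\F_{q^2}$ with $\Tr(\varepsilon)=1$. Let
$H=\{x\in\F_{q^2}:\Tr(\varepsilon x)=0\}$ and $S=H\cup\{\infty\}$, so that
$|S|=\frac{q^2}{2}+1$. Define $f(x)=x^2+x$ and $g(x)=x^2+\varepsilon x$, with
$f(\infty)=g(\infty)=\infty$. On $\F_{q^2}$ these maps are additive, with kernels
$\{0,1\}$ and $\{0,\varepsilon\}$. Since $1\notin H$ and
$\varepsilon\notin f(H)$, both $f$ and $g\circ f$ are injective on $S$. Taking
preimages of circles under the identity, $f$ and $g\circ f$ gives three truncated
M\"obius planes on $S$.
\end{con}

For distinct $x_1,x_2,x_3\in\F_{q^2}$ and a fourth point $x_4$, possibly
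$\infty$, put
\[
A=(x_1+x_3)(x_2+x_4),\qquad B=(x_1+x_4)(x_2+x_3),
\]
omitting the factors that contain $x_4$ if $x_4=\infty$. Then $A$ and $B$ are
distinct and non-zero.

\begin{lem}\label{lem:crosseven}
If $v(x_1),\dots,v(x_4)$ are linearly dependent over $\F_q$, then $A/B\in\F_q$.
\end{lem}

\begin{proof}
For $r,s\in\F_{q^2}$, the $\F_q$-linear map
$(y_0,y_1,y_2)\mapsto y_2-s^qy_1-ry_1^q+rs^qy_0$ sends $v(x)$ to $(x-r)(x-s)^q$.
If $x_4\neq\infty$, use this in place of \eqref{eq:lin} in the proof of
Lemma~\ref{lem:cross}. The resolvents of the $x_i$ are then collinear, and
$A/B\in\F_q$ by \eqref{eq:diff}. If $x_4=\infty$, the vectors
$(1,x_1),(1,x_2),(1,x_3)$ are dependent, so $x_1,x_2,x_3$ are collinear and again
$A/B\in\F_q$.
\end{proof}

\begin{thm}\label{thm:even}
For every even prime power $q\ge4$, the planes of Construction~\ref{con:even}
form an $\ACTM(3,q)$, and a $\CA(3q^4-2;4,\frac{q^2}{2}+1,q)$ exists.
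\end{thm}

\begin{proof}
It suffices to show that $v$, $v\circ f$ and $v\circ g\circ f$ satisfy the
hypothesis of Proposition~\ref{prop:stack}. Suppose that it fails for
$x_1,\dots,x_4\in S$, where only $x_4$ may be $\infty$. Let $(A,B)$, $(A',B')$
and $(A'',B'')$ be the pairs belonging to the points $x_i$, $f(x_i)$ and
$g(f(x_i))$. By Lemma~\ref{lem:crosseven}, each pair has its ratio in $\F_q$.
Expanding the products gives
\[
(A',B')=\bigl(A(A+\kappa),\,B(B+\kappa)\bigr),\qquad
(A'',B'')=\bigl(A'(A'+\kappa'),\,B'(B'+\kappa')\bigr),
\]
where, writing $\sigma=x_1+x_2+x_3+x_4\in H$ when $x_4\neq\infty$,
\[
(\kappa,\kappa')=
\begin{cases}
\bigl(\sigma+1,\ \varepsilon(\sigma^2+\sigma+\varepsilon)\bigr)&\text{if }x_4\neq\infty,\\
(1,\ \varepsilon)&\text{if }x_4=\infty.
\end{cases}
\]
Note that $\kappa\neq0$, because $1\notin H$.

Both $A/B$ and $(A+\kappa)/(B+\kappa)$ lie in $\F_q$. Adding $1$ to each shows
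that $(A+B)/B$ and $(A+B)/(B+\kappa)$ lie in $\F_q^*$. Hence $\kappa\in\F_q^*B$
and $B'\in\F_qB^2$. The same argument for the next pair gives $\kappa'\in\F_qB'$.
Therefore $\kappa'/\kappa^2\in\F_q$, and $\Tr(\kappa'/\kappa^2)=0$. However,
$\kappa'/\kappa^2=\varepsilon+y+y^2$, with $y=\varepsilon/\kappa$ if
$x_4\neq\infty$ and $y=0$ otherwise. This element has trace $1$, a contradiction.
\end{proof}

\section{Conclusion and future work}\label{sec:future}

We reduced the theorem of Shokri, Moura and Stevens to the behaviour of three
resolvents under squaring, treating all choices of $\vec p$ at once. Together
with Theorem~\ref{thm:even}, it gives the following.

\begin{cor}
For every prime power $q\ge3$, there exist an $\ACTM(3,q)$ on
$\lceil\frac{q^2+1}{2}\rceil$ points and a
$\CA(3q^4-2;4,\lceil\frac{q^2+1}{2}\rceil,q)$.
\end{cor}

Both constructions lose about half of the points because they use two-to-one
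maps. We do not know whether three anti-cocircular planes on all $q^2+1$ points
exist for infinitely many $q$. We also do not know whether an argument of this
kind can produce the strength-$5$ arrays proposed in \cite{SMS}.

\end{document}
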